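\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\pl}{\mathrm{p}}
\newcommand{\cy}{\mathrm{c}}
\DeclareMathOperator*{\Res}{Res}

\title{\textsc{An exact solution of the recursion for Masur--Veech polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Masur--Veech polynomials describe the asymptotic number of multicurves, and of square-tiled surfaces, in the presence of long boundaries. Their constant terms give the volumes of the principal strata of quadratic differentials. We sum their topological recursion over the number of punctures. The result is a topological recursion on an explicit rational curve, obtained by gluing a plane to a cylinder. Two degenerations of this curve determine how every coefficient, in every genus, depends on the number of punctures. This extends the theorem of Chen, M\"oller and Sauvaget from the constant terms to the whole polynomials, and proves the two remaining conjectural formulas of Andersen, Borot, Charbonnier, Delecroix, Giacchetto, Lewa\'nski and Wheeler.
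\end{abstract}

\section{Introduction}

The recursion of \cite{MV} computes the Masur--Veech polynomials one topology at a time. Its coefficients involve all even zeta values, and its authors left it unsolved even in genus zero. We solve it for all numbers of punctures at once.

\subsection{The Masur--Veech polynomials}

Let $n\geq1$ and $2g-2+n>0$. Denote by $V\Omega^{\rm K}_{g,n}(L)=\int_{\overline{\mathfrak M}_{g,n}}\exp(\sum_iL_i^2\psi_i/2)$ the Kontsevich polynomials. The Masur--Veech polynomials are sums over the stable graphs $\Gamma$ of type $(g,n)$:
\[
V\Omega^{\rm MV}_{g,n}(L_1,\ldots,L_n)=\sum_\Gamma\frac1{|{\rm Aut}\,\Gamma|}\int_{\mathbb R_+^{E_\Gamma}}\prod_{w\in V_\Gamma}V\Omega^{\rm K}_{h(w),k(w)}\prod_{e\in E_\Gamma}\frac{\ell_e\,\dd\ell_e}{e^{\ell_e}-1}.
\]
A vertex $w$ has genus $h(w)$ and valency $k(w)$, and its polynomial is evaluated at the lengths $\ell_e$ and $L_i$ of the incident half-edges and leaves. By \cite{MV,DGZZ}, the Masur--Veech volume of the principal stratum is
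\[
MV_{g,n}=\frac{2^{4g-2+n}(4g-4+n)!}{(6g-7+2n)!}\,V\Omega^{\rm MV}_{g,n}(0,\ldots,0).
\]
For a tuple $d$ of non-negative integers, let $|d|$ be its sum. We define non-negative rational numbers $f_{g,n}[d]$ by
\[
V\Omega^{\rm MV}_{g,n}(L_1,\ldots,L_n)=\sum_d\pi^{6g-6+2n-2|d|}\,f_{g,n}[d]\prod_{i=1}^n\frac{L_i^{2d_i}}{(2d_i+1)!},
\]
and we set $f_{0,1}=f_{0,2}=0$.

Three formulas were proposed in \cite{MV} on the basis of numerical data. Conjecture~5.4 there concerns $f_{g,n}[0,\ldots,0]$. It was known in genus zero \cite{AEZ}, and Chen, M\"oller and Sauvaget proved it in general by expressing the volumes as Hodge integrals \cite{CMS}. Recursions and asymptotics for the volumes followed \cite{Kaz,YZZ}; see \cite{RZ,KdV} for recent work on other strata. The other two formulas are Conjecture~5.3, on $f_{0,n}[d,0,\ldots,0]$, and the ansatz of Section~5.7, on $f_{1,n}[d,0,\ldots,0]$. The formula of \cite{CMS} does not compute these higher coefficients, and as far as we know both statements were open.

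\subsection{Main results}

The three formulas are instances of a single one. Put $\gamma_N=4^{-N}\binom{2N}{N}$.

\begin{thm}\label{main}
Fix $g\geq0$, $k\geq1$ and $d=(d_1,\ldots,d_k)$. There exist $p,q\in\Q[n]$ with
\[
\deg p\leq|d|+\Big\lfloor\frac{g-1}2\Big\rfloor,\qquad\deg q\leq|d|+\Big\lfloor\frac g2\Big\rfloor,
\]
such that, for all $n\geq k$ with $N=2g-3+n-|d|\geq0$,
\[
f_{g,n}[d_1,\ldots,d_k,0,\ldots,0]=N!\,\big(p(n)+\gamma_N\,q(n)\big).
\]
\end{thm}

A polynomial of negative degree is understood to be zero. The theorem comes from an exact computation of the series
\[
\F_{g,n}[d]=\sum_{m\geq0}\frac{x^m}{m!}\,f_{g,n+m}[d_1,\ldots,d_n,0,\ldots,0],\qquad g\geq0,\quad n\geq1.
\]
Throughout the paper we write
\[
y=\sqrt{1-x},\qquad\alpha=1-y,\qquad\text{so that}\quad x=2\alpha-\alpha^2.
\]

\begin{thm}\label{curve}
Let $\omega_{g,n}$ be the output of the topological recursion for
\begin{equation}\label{spec}
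z(v)=v+\arctan\frac\alpha v,\qquad P(v)=-2(v^2+\alpha^2),\qquad B(v,v')=\frac{\dd v\,\dd v'}{(v-v')^2}+\frac{\dd v\,\dd v'}{(v+v')^2},
\end{equation}
with $\omega_{0,1}=P\,\dd z$ and with residues taken at the single ramification point $v_0=\sqrt{\alpha y}$. If $2g-2+n>0$ or $(g,n)=(0,1)$, then
\begin{equation}\label{extract}
\F_{g,n}[d]=\frac1{(2\pi\ii)^n}\oint\cdots\oint\omega_{g,n}(v_1,\ldots,v_n)\prod_{i=1}^nz(v_i)^{2d_i+1}.
\end{equation}
The integrals are over large circles, and $\arctan$ is the branch vanishing at $0$.
\end{thm}

The zeta values have disappeared from \eqref{spec}, and the right-hand side of \eqref{extract} is a rational function of $\alpha$. Its shape is controlled by the degenerations of the curve at $y=0$ and $y=\infty$. Define
\[
a_d=[v^1]\Big(v+\arctan\frac1v\Big)^{2d+1},
\]
where the expansion is taken at $v=\infty$. Thus $(a_0,a_1,a_2,a_3)=(1,3,\frac{25}3,\frac{112}5)$.

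\begin{thm}\label{laurent}
For $2g-2+n>0$, the series $\F_{g,n}[d]$ is a rational linear combination of the powers $y^j$ with $j\in\Z$ and
\[
5-5g-2n\;\leq\;j\;\leq\;5-4g-2n+2|d|.
\]
The coefficient of $y^{5-5g-2n}$ is $c_{g,n}\,a_{d_1}\cdots a_{d_n}$, where $c_{g,n}$ does not depend on $d$.
\end{thm}

Section~\ref{S2} collects the facts we need about topological recursion. In Section~\ref{S3} we prove Theorem~\ref{curve}, and in Section~\ref{S4} we prove Theorems~\ref{laurent} and~\ref{main}. The limit $y\to\infty$ is the Lambert curve, so linear Hodge integrals emerge from the recursion of \cite{MV} itself. Section~\ref{S5} proves the two conjectural formulas, with explicit leading coefficients, and finds the limit of the normalised coefficients as $n\to\infty$.

Some ingredients come from elsewhere. Up to affine changes, $z(v)$ is the map used by Claeys and Wang for random matrices with equispaced external source \cite{CW}. The use of conformal gluing to solve a saddle-point equation with shifted arguments goes back to Hoppe and to Kazakov, Kostov and Nekrasov \cite{KKN}. Bidifferentials with a second pole on the antidiagonal occur in spin Hurwitz theory \cite{GKL}.

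\begin{rem}
These results complete the fixed-genus picture of \cite{MV}, and their scope is limited to it. For the constant terms they give a new proof of a known theorem. They say nothing about other strata or about large genus.
\end{rem}

\section{Review of topological recursion}\label{S2}

\subsection{Local spectral curves}

Let $X$ and $Y$ be holomorphic functions near a point $o$ of $\mathbb P^1$, such that $\dd X$ has a simple zero at $o$ and $\dd Y(o)\neq0$. Let $\sigma$ be the local deck involution of $X$. Let $B$ be a symmetric meromorphic bidifferential whose only singularity near $(o,o)$ is a double pole on the diagonal, with biresidue $1$. Set $\omega_{0,1}=Y\dd X$ and $\omega_{0,2}=B$. For $I=\{v_2,\ldots,v_n\}$, put
\[
\mathcal Q_{g,n}(v;I)=\omega_{g-1,n+1}(v,\sigma v,I)+\sum_{\substack{h+h'=g\\J\sqcup J'=I}}\omega_{h,1+|J|}(v,J)\,\omega_{h',1+|J'|}(\sigma v,J'),
\]
and let $\mathcal Q'_{g,n}$ be the same sum without the terms containing $\omega_{0,1}$. For $2g-2+n>0$, the topological recursion \cite{EO} defines
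\begin{equation}\label{TR}
\omega_{g,n}(v_1,I)=\Res_{v=o}\frac{\int_{\sigma v}^vB(\cdot,v_1)}{2\,(Y(v)-Y(\sigma v))\,\dd X(v)}\;\mathcal Q'_{g,n}(v;I).
\end{equation}
We use the following standard properties of these forms. For (a) and (b) see \cite{EO,BEO}. For (c) and (d) see \cite{EO,DOSS,ABCO} and \cite[Section~2.7]{MV}.

\begin{itemize}
\item[(a)] The form $\omega_{g,n}$ is symmetric. In each variable, it is a finite combination of the forms $\Res_{v'=o}(v'-o)^{-j}B(\cdot,v')$ with $j\geq1$. It satisfies the loop equations: both $\omega_{g,n}(v,I)+\omega_{g,n}(\sigma v,I)$ and $\mathcal Q_{g,n}(v;I)/\dd X(v)^2$ are holomorphic at $v=o$.

\item[(b)] Adding a constant to $X$ or $Y$ does not change $\omega_{g,n}$. Multiplying $X$ or $Y$ by $\kappa$ multiplies it by $\kappa^{2-2g-n}$.

\item[(c)] Let $\rho$ be holomorphic with $\dd\rho(o)=0$, and let $\dd\Phi=\rho\,\dd X$. Replacing $Y$ by $Y+\rho$ replaces $\omega_{g,n}$ by
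\[
\sum_{m=0}^{3g-3+n}\frac1{m!}\Res_{u_1=o}\cdots\Res_{u_m=o}\Phi(u_1)\cdots\Phi(u_m)\,\omega_{g,n+m}(v_1,\ldots,v_n,u_1,\ldots,u_m).
\]

\item[(d)] Suppose that $\widetilde B-B$ is holomorphic near $(o,o)$. The forms for $\widetilde B$ are sums over stable graphs of type $(g,n)$, weighted by $1/|{\rm Aut}\,\Gamma|$. Vertices carry the forms for $B$. Each edge takes a double residue at $o$ against a double primitive of $\widetilde B-B$. The $i$-th leaf takes a residue at $o$ against a primitive of $\widetilde B(\cdot,v_i)$.
\end{itemize}

We also need one example. It combines the ELSV formula \cite{ELSV} with the Bouchard--Mari\~no conjecture, proved in \cite{BEMS,EMS}.

\begin{thm}\label{lambert}
The forms of the Lambert curve $X=\log\xi-\xi$, $Y=\xi$, $B=\dd\xi\,\dd\xi'/(\xi-\xi')^2$ are, up to a sign depending on $(g,n)$,
\[
\omega^{\rm L}_{g,n}=\sum_{j_1,\ldots,j_n\geq0}\Big(\int_{\overline{\mathfrak M}_{g,n}}\sum_{l=0}^g(-1)^l\lambda_l\prod_{i=1}^n\psi_i^{j_i}\Big)\prod_{i=1}^n\dd\Xi_{j_i}(\xi_i),\qquad\Xi_j=\Big(\frac\xi{1-\xi}\,\partial_\xi\Big)^j\frac1{1-\xi}.
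\]
\end{thm}

Only terms with $j_1+\cdots+j_n\geq2g-3+n$ occur, and $\Xi_j=O(\xi^{-j-1})$ at infinity.

\subsection{Virasoro constraints for the Masur--Veech polynomials}

Introduce the disc $D=\{|z|<\frac25\}$ and the ring $R=\{\frac15<|z|<\frac25\}$. For a holomorphic function $G$ on $R$, let $[G]_{\leq0}$ be the part of its Laurent series with non-positive exponents. Let $\mathcal H$ be the space of even holomorphic functions on $|z|>\frac15$ which vanish at infinity. For $\varphi\in\mathcal H$, set
\[
S\varphi(z)=\sum_{m\in\Z}\varphi(z+\pi m),\qquad T=\frac{1+S}2.
\]
The function $(S-1)\varphi$ is holomorphic on $D$. In particular,
\begin{equation}\label{triang}
[z^2\,T\varphi]_{\leq0}=z^2\varphi.
\end{equation}
A prime on an operator means that it acts on a second variable $z'$.

For a list $I$ of non-negative integers, with $\#I$ entries, define
\[
\varphi_g[I](z)=\sum_a\frac{\F_{g,1+\#I}[a,I]}{z^{2a+2}},\qquad\varphi^{(2)}_g[I](z,z')=\sum_{a,b}\frac{\F_{g,2+\#I}[a,b,I]}{z^{2a+2}\,z'^{\,2b+2}}.
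\]
These are power series in $x$ whose coefficients are polynomials in $z^{-2}$ and $z'^{-2}$. Put $W_g[I]=T\varphi_g[I]$, with the two exceptions
\[
W_0[\varnothing]=x-z^2+T\varphi_0[\varnothing],\qquad W_0[a]=(2a+1)z^{2a}+T\varphi_0[a].
\]

\begin{lem}\label{vir}
For all $g\geq0$ and all $I$,
\begin{equation}\label{loop}
\Big[\big(TT'\varphi^{(2)}_{g-1}[I]\big)(z,z)+\delta_{g,1}\delta_{I,\varnothing}\Big(\frac1{4z^2}+\frac16\Big)+\sum_{\substack{h+h'=g\\J\sqcup J'=I}}W_h[J]\,W_{h'}[J']\Big]_{\leq0}=0.
\end{equation}
The first term is absent when $g=0$.
\end{lem}

\begin{proof}
By \cite[Proposition~3.8]{MV}, after rescaling $z$ by $\pi$, the forms $\sum_df_{g,n}[d]\prod_iT(z_i^{-2d_i-2})\,\dd z_i$ satisfy \eqref{TR} for
\[
X=\frac{z^2}2,\qquad Y=-z,\qquad\frac{\omega_{0,2}}{\dd z\,\dd z'}=b(z,z')=\frac1{2(z-z')^2}+\frac1{2\sin^2(z-z')}.
\]
The recursion kernel is $-\sum_aT(z_1^{-2a-2})\,z^{2a-1}\,\dd z_1/(2\,\dd z)$. We have $b(z,-z)=\frac1{4z^2}+\frac16+O(z^2)$, and the even part in $z$ of $b(z,z')$ is $\sum_a(2a+1)z^{2a}\,T'(z'^{-2a-2})$. The odd part cancels from $\mathcal Q'_{g,n}$, except in products of two odd parts. These are $O(z^2)$ and do not contribute to the residue. Extracting coefficients gives \eqref{loop} at $x=0$; the two unstable cases are trivial.

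Now append $m$ zeros to $I$, multiply by $x^m/m!$ and sum over $m$. The term $(2a+1)z^{2a}$ with $a=0$ produces the term $x$ in $W_0[\varnothing]$, and we obtain \eqref{loop}.
\end{proof}

\section{Summation over the punctures}\label{S3}

\subsection{Preliminaries}

From now on $\omega_{g,n}$ refers to the curve \eqref{spec}, with $\alpha\neq0,1$. We have
\begin{equation}\label{dz}
\dd z=\frac{v^2-v_0^2}{v^2+\alpha^2}\,\dd v,\qquad\omega_{0,1}=-2(v^2-v_0^2)\,\dd v,\qquad v_0^2=\alpha(1-\alpha).
\end{equation}
The recursion depends on $z$ only through the rational form $\dd z$.

\begin{lem}\label{rational}
For $2g-2+n>0$, the function $\omega_{g,n}/\prod_i\dd v_i$ is a polynomial in the variables $(v_i^2-v_0^2)^{-1}$, divisible by each of them, with coefficients in $\Q[\alpha^{\pm1},y^{-1}]$.
\end{lem}

\begin{proof}
By (a), in each variable this function is even and rational, has poles only at $\pm v_0$, and vanishes at infinity. This gives its shape.

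Since $v_0^2+\alpha^2=\alpha$, the Taylor coefficients at $v_0$ of $\dd z$, of $P$ and of the regular part of $B$ lie in $\Q[\alpha^{\pm1},v_0^{\pm1}]$. The quantities $z''(v_0)=2v_0/\alpha$ and $P'(v_0)=-4v_0$ are units of this ring. Hence $\sigma$ and the recursion \eqref{TR} are defined over it.

The map $v\mapsto-v$ preserves $P$ and $B$ and changes the sign of $\dd z$. By (b), the forms computed at $-v_0$ are $(-1)^n$ times the pull-backs of those computed at $v_0$. The pull-back itself multiplies $\omega_{g,n}$ by $(-1)^n$. So the coefficients are invariant under $v_0\mapsto-v_0$, and they lie in $\Q[\alpha^{\pm1},v_0^{\pm2}]$.
\end{proof}

\subsection{The plane and the cylinder}

In the rest of this section $\alpha\neq0$ is small. The map $z$ then has two distinguished inverse branches.

At $\alpha=0$ we have $z=v$. By perturbation, there is an odd univalent inverse $v_\pl(z)=z+O(\alpha/z)$ on $|z|>\frac15$, holomorphic in $\alpha$ at $0$. We call it the \emph{plane sheet}.

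In the coordinate $s=v/\alpha$ we have
\begin{equation}\label{expz}
e^{2\ii z}=e^{2\ii\alpha s}\,\frac{s+\ii}{s-\ii},
\end{equation}
which at $\alpha=0$ says that $s=\cot z$. The complement of $\{|z|\le\frac15\}$ in $\mathbb C/\pi\Z$, completed by its two ends, is relatively compact in the $s$-plane. So it carries an odd univalent inverse $v_\cy(z)=\alpha(\cot z+O(\alpha))$, which sends the ends to $\pm\ii\alpha$. We call it the \emph{cylinder sheet}. The two sheets are disjoint.

Consider next the annulus $2|\alpha|<|v|<1$, on which $z$ is single-valued and odd. Since $|\tan u|\leq\tan|u|$ for $|u|<\pi/2$, and $\arctan\frac12>\frac25$, both boundary circles are mapped outside $\overline D$. Their winding numbers around $D$ are $1$ and $-1$. Hence the part of the annulus lying over $D$ is a double cover of $D$. It is ramified at $\pm v_0$, and $\sigma$ extends to its deck involution. Over $R$ its two sheets are $v_\pl$ and $v_\cy$.

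For a rational form $\eta$, let $\eta^\pl(z)$ and $\eta^\cy(z)$ be the values of $\eta/\dd z$ on the two sheets, and put $\Delta\eta=\frac12(\eta^\pl-\eta^\cy)$ on $R$. The next lemma explains the operator $T$.

\begin{lem}\label{glue}
Let $\eta$ be a rational form with no pole at $\pm\ii\alpha$, such that $\eta^\pl+\eta^\cy$ extends holomorphically to $D$. Assume that:
\begin{itemize}
\item[(i)] $\eta^\pl=\varphi+u$, where $\varphi\in\mathcal H$ and $u$ is holomorphic on $D$;
\item[(ii)] $\eta^\cy-k$ is holomorphic on the cylinder sheet, where $k$ is meromorphic, $\pi$-periodic, holomorphic on $D$, and tends to $0$ at $\pm\ii\infty$.
\end{itemize}
Then $\eta^\cy=k-S\varphi$.
\end{lem}

\begin{proof}
The periodic function $\eta^\cy-k+S\varphi$ is holomorphic on the cylinder sheet. On $R$ it equals $(\eta^\pl+\eta^\cy)-u-k+(S-1)\varphi$, so it extends to $D$ and is entire. It tends to $0$ at $\pm\ii\infty$, because $\dd z$ has poles at $\pm\ii\alpha$ and $\eta$ does not. By Liouville's theorem it vanishes.
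\end{proof}

\subsection{Proof of Theorem \ref{curve}}

Put all variables on the plane sheet and define
\[
\phi_{g,n}=\frac{\omega_{g,n}}{\prod_i\dd z_i}-\delta_{g,0}\delta_{n,1}\,2(x-z_1^2)-\delta_{g,0}\delta_{n,2}\Big(\frac1{(z_1-z_2)^2}+\frac1{(z_1+z_2)^2}\Big).
\]
This function belongs to $\mathcal H$ in each variable. In the stable range this follows from Lemma~\ref{rational}, and for $(0,2)$ from the univalence of $v_\pl$. For $(0,1)$, we have $z^2=v^2+2\alpha+O(v^{-2})$, so that
\[
P+2z^2=2(2\alpha-\alpha^2)+O(z^{-2})=2x+O(z^{-2}).
\]
This is where the relation between $x$ and $\alpha$ is used.

We will prove that
\begin{equation}\label{goal}
\phi_{g,n}=\sum_d\F_{g,n}[d]\prod_iz_i^{-2d_i-2},
\end{equation}
which implies \eqref{extract}. To this end we check that the coefficients of the $\phi_{g,n}$ solve \eqref{loop}. The variables $z_2,\ldots,z_n$ stay on the plane sheet with large modulus, and the list $I$ records their exponents.

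\medskip
\noindent\emph{Step 1: the operator $T$.} For stable $(g,n)$, the linear loop equation at $v_0$, together with parity at $-v_0$, shows that $\omega_{g,n}^\pl+\omega_{g,n}^\cy$ is holomorphic on $D$. The same holds for $\omega_{0,1}$, and for $B(\cdot,v')$ when $v'$ does not lie over $D$, since these forms are holomorphic over $D$. Lemma~\ref{glue} with $k=0$ gives
\[
\Delta\omega_{g,n}=T\phi_{g,n}+\delta_{g,0}\delta_{n,1}(x-z^2)+\delta_{g,0}\delta_{n,2}\sum_a\frac{(2a+1)z^{2a}}{z_2^{2a+2}}.
\]
These are the generating series of the $W_g[I]$ built from $\phi$.

The lemma also applies to two variables $z,z'$. For $2g+n\geq2$, it gives $\omega_{g,n}^{\cy\pl}=-S\phi_{g,n}$ and $\omega_{g,n}^{\pl\cy}=-S'\phi_{g,n}$ whenever $n\geq2$. In the stable range it then gives $\Delta\Delta'\omega_{g,n}=TT'\phi_{g,n}$. For $B$ with $v'$ on the cylinder sheet, we take $k=\sin^{-2}(z-z')+\sin^{-2}(z+z')$ and find $B^{\cy\cy}=k+SS'\phi_{0,2}$. These identities are first obtained for $z'\notin\overline D$, and extend by analytic continuation. Therefore
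\begin{equation}\label{DD}
\Delta\Delta'B=TT'\phi_{0,2}+\frac14\sum_\pm\Big(\frac1{(z\pm z')^2}+\frac1{\sin^2(z\pm z')}\Big).
\end{equation}

\medskip
\noindent\emph{Step 2: continuation to the disc.} Consider the even function on $R$
\[
G(z)=(TT'\phi_{g-1,n+1})(z,z)+\sum_{\substack{h+h'=g\\J\sqcup J'=\{2,\ldots,n\}}}\Delta\omega_{h,1+|J|}\;\Delta\omega_{h',1+|J'|}.
\]
We claim that $G+\mathcal Q_{g,n}/\dd z^2$ is holomorphic on $D$. For the products, this follows from
\[
\tfrac12(\eta^\pl\theta^\cy+\eta^\cy\theta^\pl)+\Delta\eta\,\Delta\theta=\tfrac14(\eta^\pl+\eta^\cy)(\theta^\pl+\theta^\cy).
\]
For the first term, Step~1 and symmetry show that $\omega_{g-1,n+1}(v,\sigma v)/\dd z^2$ is the restriction to the diagonal of $-\frac12(S+S')\phi_{g-1,n+1}$. The claim then follows from
\[
TT'-\tfrac12(S+S')=\tfrac14(S-1)(S'-1).
\]

The function $\mathcal Q_{g,n}/\dd z^2$ is $\sigma$-invariant, so it is a meromorphic function of $z\in D$. It is holomorphic at $z(v_0)$ by the quadratic loop equation, which is immediate for $(0,1)$ and $(0,2)$. By parity it is holomorphic at $-z(v_0)$. The only other possible pole comes from $B(v,\sigma v)$ at a point where $\sigma v=-v$, which forces $z=0$. So $G$ is holomorphic on $D$, except possibly at $0$ when $(g,n)=(1,1)$.

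\medskip
\noindent\emph{Step 3: the behaviour at $z=0$.} The two points above $0$ are opposite to each other. Continue $v_\pl$ from $R$ to a branch $v(z)$ near $0$. The other branch is $-v(-z)$. Each $\omega_{g,n}/\dd z$ is even in $v$, so $\Delta$ becomes the operation of taking the odd part in $z$ along the branch $v(z)$. Hence every product in $G$ is $O(z^2)$. So is the first term of $G$ when $(g-1,n+1)$ is stable.

It remains to treat $(g,n)=(1,1)$. Along this branch $B/(\dd z\,\dd z')-(z-z')^{-2}$ is holomorphic at $(0,0)$, because $v(0)\neq0$. Thus
\[
\Delta\Delta'B=\frac1{2(z-z')^2}-\frac1{2(z+z')^2}+O(zz').
\]
Using \eqref{DD} and $\sin^{-2}u=u^{-2}+\frac13+O(u^2)$, we obtain
\[
(TT'\phi_{0,2})(z,z)=-\frac1{4z^2}-\frac16+O(z^2).
\]
This cancels the inhomogeneous term of \eqref{loop}. In every case, the expression in brackets in \eqref{loop} is holomorphic on $D$ and vanishes at $0$. Hence \eqref{loop} holds for $\phi$.

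\medskip
\noindent\emph{Step 4: uniqueness.} By Lemma~\ref{rational}, each $\phi_{g,n}$ becomes jointly holomorphic at $\alpha=0$ after multiplication by a power of $\alpha$. Moreover $\phi_{0,1}=O(\alpha)$. Thus both sides of \eqref{goal} are Laurent series in $\alpha$ with coefficients in $\mathcal H$ in each variable. Both solve \eqref{loop}, and for both $W_0[\varnothing]=-z^2+O(\alpha)$.

Suppose that they differ. Take $(g,I)$ with $2g+\#I$ minimal such that the difference $\chi$ of the two series $\varphi_g[I]$ is non-zero. Subtracting the two equations gives
\[
\big[(-2z^2+O(\alpha))\,T\chi\big]_{\leq0}=0.
\]
By \eqref{triang}, the coefficient of lowest order in $\alpha$ of $\chi$ vanishes. This contradiction proves \eqref{goal} and Theorem~\ref{curve}. \qed

\section{Degenerations of the spectral curve}\label{S4}

Let $2g-2+n>0$. By Theorem~\ref{curve} and Lemma~\ref{rational}, $\F_{g,n}[d]$ lies in $\Q[\alpha^{\pm1},y^{-1}]$. Being a power series in $x$, it has no pole at $\alpha=0$. So it is a Laurent polynomial in $y$, and \eqref{extract} holds for all $\alpha\neq0,1$. We bound its orders at $y=0$ and $y=\infty$.

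\subsection{Collision of the ramification points}\label{zero}

Near $y=0$, $\alpha$ is a holomorphic function of $v_0^2=\alpha y$, equal to $1$ at $v_0=0$. Put $v=v_0\zeta$. The formula for $B$ is unchanged, while
\[
\dd z=v_0^3\,\frac{\zeta^2-1}{\alpha^2+v_0^2\zeta^2}\,\dd\zeta,\qquad P=-2v_0^2\zeta^2-2\alpha^2.
\]
After removing the factors $v_0^3$ and $v_0^2$ and the additive constant, the curve depends holomorphically on $v_0^2$ and keeps a simple ramification point at $\zeta=1$. By (b), $\omega_{g,n}$ equals $v_0^{5(2-2g-n)}$ times a finite combination, with coefficients holomorphic in $v_0^2$, of products of the forms
\[
\frac{\dd\zeta_i}{(\zeta_i^2-1)^l}=v_0^{2l-1}\,\frac{\dd v_i}{(v_i^2-v_0^2)^l},\qquad l\geq1.
\]
Hence, uniformly on fixed large circles,
\begin{equation}\label{lead}
\omega_{g,n}=y^{5-5g-2n}\Big(c_{g,n}\prod_{i=1}^n\frac{\dd v_i}{v_i^2}+O(y)\Big)
\end{equation}
for some constant $c_{g,n}$. Inserting this in \eqref{extract} gives the lower bound on $j$ and the last assertion of Theorem~\ref{laurent}.

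\subsection{The Lambert limit}

\begin{prop}\label{infinity}
As $\alpha\to\infty$, in the coordinates $s_i=v_i/\alpha$ and uniformly on $|s_i|=3$, we have
\[
\omega_{g,n}=O\big(\alpha^{5-4g-3n}\big).
\]
\end{prop}

\begin{proof}
The ramification points satisfy $s^2=-1+1/\alpha$. We use the one near $\ii$ and set $r=s-\ii$. The first task is to find a coordinate in which $z$ is exactly the Lambert function.

Let $\ell(r)=\log(1+r/2\ii)$ and, for $0\leq\tau\leq1$,
\[
X_\tau(r)=\log r-2\ii\alpha r-\tau\ell(r).
\]
By \eqref{expz}, $-2\ii z=X_1+{\rm const}$. For large $\alpha$, the function $rX'_\tau(r)$ has a single zero $r_\tau=O(1/\alpha)$ in $|r|\leq1$, and on this disc
\[
rX_\tau'(r)=-2\ii\alpha(r-r_\tau)\big(1+O(1/\alpha)\big).
\]
The time-dependent vector field $(\ell(r)-\ell(r_\tau))/X'_\tau(r)$ is therefore holomorphic, vanishes at $0$, and is $O(1/\alpha)$. Along its flow, the total derivative of $X_\tau$ with respect to $\tau$ is $-\ell(r_\tau)$, which does not depend on the point. Its time-one map $\Psi$ is defined on $|r|\leq\frac34$ and satisfies
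\[
\Psi(r)=r+O(1/\alpha),\qquad X_1\circ\Psi=X_0+{\rm const}.
\]

Pull back the curve by $\Psi$ and put $\xi=2\ii\alpha r$. Up to a constant, $X_0=\log\xi-\xi$. Moreover:
\begin{itemize}
\item $B$ differs from $\dd\xi\,\dd\xi'/(\xi-\xi')^2$ by a holomorphic bidifferential, which is bounded in the coordinate $r$ on $|r|,|r'|\leq\frac23$;
\item $\omega_{0,1}=\alpha^2u(r)\,\dd X_0$, where $u=-\ii\Psi(2\ii+\Psi)=2r-\ii r^2+O(1/\alpha)$.
\end{itemize}
Write $\alpha^2u={\rm const}+\kappa\xi+\rho$, with $\rho'(r_0)=0$ and $\rho(0)=0$. Then $|\kappa|$ is comparable to $|\alpha|$, and $\rho=O(\alpha^2)$. Since $\rho(0)=0$, the form $\rho\,\dd X_0$ is holomorphic on the disc. It has a primitive $\Phi=O(\alpha^3)$.

By (b), (c) and (d), $\omega_{g,n}$ is a finite sum over stable graphs with additional legs. A vertex of genus $h$ and valency $k$, with $m$ additional legs, carries $\kappa^{2-2h-k-m}\,\omega^{\rm L}_{h,k+m}$. Each additional leg is paired with $\Phi$. Edges and leaves are paired with bounded holomorphic functions. The vertex forms have poles only at $r_0$, so all residues may be computed on $|r|=\frac12$. On this circle Theorem~\ref{lambert} gives
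\[
\omega^{\rm L}_{h,k+m}=O\big(\alpha^{-(2h-3+2k+2m)}\big).
\]
Each vertex thus contributes a power of $\alpha$ with exponent at most
\[
(2-2h-k-m)-(2h-3+2k+2m)+3m=5-4h-3k.
\]
For a graph with $V$ vertices and $E$ edges, the genera add up to $g-E+V-1$ and the valencies to $2E+n$. The total exponent is at most $V-2E+4-4g-3n$. Since the graph is connected, $V-2E\leq1$.
\end{proof}

On $|s|=3$ we have $z=O(\alpha)$. By \eqref{extract} and Proposition~\ref{infinity},
\[
\F_{g,n}[d]=O\big(\alpha^{5-4g-3n}\cdot\alpha^{2|d|+n}\big).
\]
This is the upper bound on $j$, and the proof of Theorem~\ref{laurent} is complete. \qed

\subsection{Proof of Theorem \ref{main}}

If $g=0$, the condition $N\geq0$ forces $n\geq3$. Appending zeros to $d$ if necessary, we may assume $2g-2+k>0$. Write $\F_{g,k}[d]=\sum_je_jy^j$ and $n=k+m$. Denoting by $(t)_m$ the rising factorial, we have
\begin{equation}\label{rising}
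f_{g,n}[d,0,\ldots,0]=\sum_je_j\,(-j/2)_m.
\end{equation}
Let $J=5-4g-2k+2|d|$. This integer is odd, $N=m-\frac{J+1}2$, and by Theorem~\ref{laurent} only the indices with $0\leq J-j\leq g+2|d|$ occur. There are three cases.
\begin{itemize}
\item If $j=J-2i$, then $(-j/2)_m=\Gamma(N+\frac12+i)/\Gamma(-j/2)$. This is a fixed rational multiple of $N!\,\gamma_N\,(N+\frac12)_i$, and $i\leq|d|+\lfloor g/2\rfloor$.
\item If $j=J-1-2i<0$, then $(-j/2)_m$ is a fixed rational multiple of $N!\,(N+1)_i$, and $i\leq|d|+\lfloor(g-1)/2\rfloor$.
\item If $j$ is even and $j\geq0$, then $j/2\leq m-N-1<m$, so $(-j/2)_m=0$.
\end{itemize}
The first case gives $q$ and the second gives $p$. \qed

\section{Computing the coefficients}\label{S5}

\subsection{Genus zero}

For $(g,n)=(0,1)$, Theorem~\ref{curve} is the closed formula
\begin{equation}\label{closed}
\F_{0,1}[d]=-2\,[v^{-1}]\,(v^2-\alpha y)\Big(v+\arctan\frac\alpha v\Big)^{2d+1}.
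\end{equation}
For instance, $\F_{0,1}[0]=2\alpha^2-\frac43\alpha^3$ and $\F_{0,1}[1]=4\alpha^3-4\alpha^4+\frac45\alpha^5$. The first equality gives $\F_{0,3}[0,0,0]=1/y$. Hence $c_{0,3}=1$ and $f_{0,n}[0,\ldots,0]=(n-3)!\,\gamma_{n-3}$, which is the volume formula of \cite{AEZ}.

\begin{cor}\label{g0}
For each $d\geq0$, the series $\F_{0,1}[d]$ is the sum of a polynomial in $x$ of degree at most $d+1$ and of $(1-x)^{3/2}$ times a polynomial in $x$ of degree at most $d$. For $n\geq d+3$,
\[
f_{0,n}[d,0,\ldots,0]=(n-3-d)!\,\gamma_{n-3-d}\,q_d(n),
\]
where $q_d\in\Q[n]$ has degree $d$ and leading coefficient $a_d\geq1$.
\end{cor}

\begin{proof}
For $l\geq1$, the coefficient of $v^{-2l}$ in $(z/v)^{2d+1}$ is a polynomial in $\alpha$ of degree at most $2l-1$. By \eqref{closed}, $\F_{0,1}[d]$ is a polynomial in $y$ of degree at most $2d+3$. Its second derivative in $x$ is $\F_{0,3}[d,0,0]=a_d\,y^{-1}+O(1)$, so it has no term in $y^1$. This proves the first assertion.

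Consequently $\F_{0,3}[d,0,0]$ contains no negative even power of $y$. The proof of Theorem~\ref{main} gives the formula, with $\deg q_d\leq d$ and $[n^d]q_d=a_d$.

Finally, consider \eqref{loop} at $x=0$. Apart from $W_0[\varnothing]=-z^2$, all factors have non-negative Laurent coefficients. For $d\geq1$, keeping only the terms where $J$ or $J'$ is a single zero gives
\[
f_{0,n}[d,0,\ldots,0]\geq(n-1)\,f_{0,n-1}[d-1,0,\ldots,0].
\]
Hence $q_d(n)\geq(n-1)\,q_{d-1}(n-1)$, and $a_d\geq a_{d-1}\geq\cdots\geq a_0=1$.
\end{proof}

This proves both forms of \cite[Conjecture~5.3]{MV}. In the first form, the factor printed there as $2^{n-3-d}$ has to be read as $4^{n-3-d}$, as the case $d=0$ and the tables of \cite{MV} show.

\subsection{Genus one}

\begin{cor}\label{g1}
For $d\geq0$ and $n\geq d+1$,
\[
f_{1,n}[d,0,\ldots,0]=\frac{a_d}{24}\,(n-1)!+(n-1-d)!\,\gamma_{n-1-d}\,r_d(n),
\]
where $r_d\in\Q[n]$ has degree $d$ and leading coefficient $a_d/24$.
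\end{cor}

\begin{proof}
By Theorem~\ref{laurent}, $\F_{1,1}[d]$ involves only the powers $y^j$ with $-2\leq j\leq2d-1$. The values $f_{1,1}[0]=\frac1{12}$ and $f_{1,2}[0,0]=\frac1{16}$ therefore determine $\F_{1,1}[0]$. The dilaton equation \cite[Lemma~3.4]{MV} gives $\F_{1,1}[1]=\frac18+3x\,\F_{1,1}[0]$. We find
\[
\F_{1,1}[0]=\frac{y^{-2}+y^{-1}}{24},\qquad\F_{1,1}[1]=\frac{y^{-2}+y^{-1}-y}8.
\]
In particular the coefficient of $y^{-2}$ in $\F_{1,1}[d]$ is $a_d/24$. By the proof of Theorem~\ref{main}, it remains to show that the coefficient of $y^{-1}$ is also $a_d/24$.

By Section~\ref{zero}, the term of order $y^{-1}$ in $\omega_{1,1}$ is a combination of $\dd v/v^2$ and $\dd v/v^4$. Set $b_d=[v^3]z^{2d+1}$ at $\alpha=1$. At this value $\partial_\alpha z=v^{-1}\partial_vz$, so that $\partial_\alpha[v^1]z^{2d+1}=3b_d$. By \eqref{extract}, the coefficient of $y^{-1}$ is thus $C_1a_d+C_2b_d$, with $C_1$ and $C_2$ independent of $d$. Since $(a_0,b_0)=(1,0)$ and $(a_1,b_1)=(3,1)$, the two series above give $C_1=\frac1{24}$ and $C_2=0$.
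\end{proof}

This proves the ansatz of \cite[Section~5.7]{MV}. The constants tabulated there are $\rho_d=a_d/(6\cdot2^d)$.

\subsection{Higher genus and many punctures}

In any genus, Theorem~\ref{laurent} recovers the whole sequence $f_{g,n}[d,0,\ldots,0]$ from at most $g+2|d|+1$ rational numbers. For example, the values of $f_{2,n}[2,0,\ldots,0]$ for $1\leq n\leq7$, listed in \cite[Appendix~C]{MV}, give
\[
\F_{2,1}[2]=\frac{700+500y-231y^2+140y^3+220y^4+36y^5+63y^6}{13824\,y^7}.
\]
This series also reproduces the value listed there for $n=8$.

\begin{cor}
For fixed $g$ and $d=(d_1,\ldots,d_k)$,
\[
\lim_{n\to\infty}\frac{f_{g,n}[d_1,\ldots,d_k,0,\ldots,0]}{f_{g,n}[0,\ldots,0]}=\prod_{i=1}^ka_{d_i}.
\]
\end{cor}

\begin{proof}
Append zeros so that $k\geq3$. Then $j_0=5-5g-2k$ is negative, and $(-j/2)_m=o\big((-j_0/2)_m\big)$ for every $j>j_0$. By \eqref{rising} and Theorem~\ref{laurent}, it suffices to know that $c_{g,k}\neq0$. The volume $MV_{g,n}$ has exact order $2^{-n}\pi^{2n}n^{g/2}$ as $n\to\infty$ \cite{CMS,YZZ}. By Stirling's formula, $f_{g,n}[0,\ldots,0]$ then has exact order $\Gamma(n+\frac52(g-1))$. This is the order of $(-j_0/2)_{n-k}$, so $c_{g,k}\neq0$.
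\end{proof}

\end{document}
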